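# Separating notions of inductiveness by parity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hetzl and Wong determined the implications between $k$-step inductive, $k$-inductive and $<$-inductive formulas over $\mathrm{PA}^-$, and compared these with polynomially inductive formulas. Their separations use Gödel's second incompleteness theorem, the theory of exponentiation in $\mathrm I\Delta_0$, and sequence coding. We prove all of them using four explicit formulas, built from "$x$ is even or odd" and evaluated in one ring of polynomials. The same proof settles the case they left open: a polynomially inductive formula need not be $<$-inductive.

## 1. The theorem

The language is $\{0,1,+,\times,<\}$, and $\mathrm{PA}^-$ is the theory of the non-negative parts of discretely ordered commutative rings. The letters $k,l$ denote standard positive integers. For a formula $\varphi(x)$ with no other free variable, consider the sentences

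$$
\begin{aligned}
\mathsf S_k:&\quad \bigwedge_{i<k}\varphi(i)\ \wedge\ \forall x\,\bigl(\varphi(x)\to\varphi(x+k)\bigr),\\
\mathsf K_k:&\quad \bigwedge_{i<k}\varphi(i)\ \wedge\ \forall x\,\Bigl(\bigwedge_{i<k}\varphi(x+i)\to\varphi(x+k)\Bigr),\\
\mathsf O:&\quad \forall x\,\bigl((\forall y<x\ \varphi(y))\to\varphi(x)\bigr),\\
\mathsf P:&\quad \varphi(0)\ \wedge\ \forall x\,\bigl(\varphi(x)\to\varphi(2x)\wedge\varphi(2x+1)\bigr).
\end{aligned}
$$

We say that $\varphi$ *has* one of these properties if $\mathrm{PA}^-$ proves the corresponding sentence. In [1], such a formula is called *$k$-step inductive*, *$k$-inductive*, *$<$-inductive* or *polynomially inductive*, respectively. The properties $\mathsf S_1$ and $\mathsf K_1$ coincide, and a formula that has them is called *inductive*. Note that $\mathsf O$ says that $\varphi$ has no least counterexample.

Write $\mathsf A\Rightarrow\mathsf B$ if every formula that has $\mathsf A$ also has $\mathsf B$.

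**Theorem 1.** *For all $k,l\ge1$:*

1. *$\mathsf S_k\Rightarrow\mathsf S_l$ if and only if $k\mid l$.*
2. *Each of $\mathsf S_k\Rightarrow\mathsf K_l$ and $\mathsf K_k\Rightarrow\mathsf K_l$ holds if and only if $k\le l$.*
3. *$\mathsf K_k\Rightarrow\mathsf S_l$ if and only if $k=1$.*
4. *$\mathsf S_k\Rightarrow\mathsf O$ and $\mathsf K_k\Rightarrow\mathsf O$, and neither converse holds. Moreover, $\varphi$ has $\mathsf O$ if and only if $\forall y\le x\ \varphi(y)$ is inductive.*
5. *None of $\mathsf S_k,\mathsf K_k,\mathsf O$ implies $\mathsf P$.*
6. *$\mathsf P$ implies none of $\mathsf S_l,\mathsf K_l,\mathsf O$.*

*Every non-implication is witnessed by a bounded formula.*

### Previous work

The comparison of these notions is the central result of Hetzl and Wong [1, Section 7]. It consists of their Propositions 7.1, 7.2 and 7.3, all of which are contained in Theorem 1. I know of no proof other than theirs. The later papers [2, 3] compare the deductive strength of induction schemes, which is a different question.

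The implications are routine, and the work lies in the separations. In [1] these rest on Lemma 5.2. That lemma supplies a definable cut which is provably closed under addition but not provably closed under multiplication, together with a definable element witnessing the failure. Its proof has three stages:

- obtain a model of $\mathrm{PA}$ with a $\Delta_0$-definable nonstandard element, using the second incompleteness theorem;
- pass to a suitable initial segment, which satisfies $\mathrm I\Delta_0$;
- define the cut of logarithms, using the $\Delta_0$ definition of exponentiation and its properties in $\mathrm I\Delta_0$.

Further arguments then derive each separation from the lemma. The one for $\mathsf P\not\Rightarrow\mathsf K_l$ also uses Jeřábek's sequence coding in $\mathrm{PA}^-$ [4].

Whether $\mathsf P\Rightarrow\mathsf O$ is left open in [1]. Proposition 7.4 there shows that this implication fails exactly when some model of $\mathrm{PA}^-$ has a parameter-free definable element that is neither even nor odd.

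### What is new

The proof in Section 2 dispenses with the cut lemma and with all the tools just listed. It uses only elementary arithmetic in ordered rings, together with soundness and completeness of first-order logic. The main idea is that any inductive formula which fails somewhere can be dilated by a factor $k$. The counterexamples to the dilated formula are then spaced at least $k$ apart.

The proof also gives more. It provides bounded witnesses and proves $\mathsf P\not\Rightarrow\mathsf O$, answering the open question. In Section 3 the same argument extends parts 1–4 to every extension of $\mathrm{PA}^-$ that does not prove all of $\mathrm{PA}$.

Some ingredients are borrowed. Polynomial rings are the textbook models of $\mathrm{PA}^-$ with elements that are neither even nor odd [5, Section 2.1], and $\mathbb Z[X]$ appears for another purpose in [1, Section 4]. The ring $\mathbb Z[X^2,X^3]$ is the familiar coordinate ring of the cusp. The formula $\beta_q$ below has the same shape as one used for a different separation in [1, Proposition 7.2(a)]. The easy arguments of Section 2.1 are essentially those of [1].

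## 2. Proof of Theorem 1

A discretely ordered ring has no element strictly between $x$ and $x+1$. Hence the following hold in every model of $\mathrm{PA}^-$.

- **(F1)** Every element is one of $0,\dots,k-1$ or has the form $x+k$.
- **(F2)** Two multiples of $k$ cannot differ by a standard integer $j$ with $k\nmid j$. Indeed, a solution of $kz=j$ would lie strictly between two consecutive integers.

### 2.1 The implications

Work in any model of $\mathrm{PA}^-$. Each of $\mathsf S_k$ and $\mathsf K_k$ gives $\varphi(n)$ for all standard $n$, by external induction. So only the step clauses need checking.

If $k\mid l$, iterating the step gives $\mathsf S_k\Rightarrow\mathsf S_l$. In particular $\mathsf K_1\Rightarrow\mathsf S_l$ for all $l$. Discarding hypotheses gives $\mathsf S_k\Rightarrow\mathsf K_k$. If $k\le l$, using only the last $k$ of the $l$ hypotheses gives $\mathsf K_k\Rightarrow\mathsf K_l$.

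Assume $\mathsf K_k$. By (F1), a least counterexample to $\varphi$ would have the form $x+k$. Then $\varphi$ would hold at $x,\dots,x+k-1$, contradicting the step clause. Thus $\mathsf K_k\Rightarrow\mathsf O$.

Finally, let $\varphi^*(x)$ be $\forall y\le x\ \varphi(y)$. The element $0$ is a least counterexample to $\varphi$ exactly when $\neg\varphi^*(0)$. The element $x+1$ is one exactly when $\varphi^*(x)\wedge\neg\varphi^*(x+1)$. So $\varphi$ has $\mathsf O$ if and only if $\varphi^*$ is inductive.

### 2.2 The separations

Put
$$E(x):\quad \exists y\,(x=2y\ \vee\ x=2y+1).$$
This formula is inductive: $0$ is even, the successor of an even element is odd, and the successor of an odd element is even.

The ring $\mathbb Z[X^2,X^3]$ consists of the integer polynomials with no linear term. Call a polynomial positive if its leading coefficient is positive. This makes the ring discretely ordered, so its non-negative part $M$ is a model of $\mathrm{PA}^-$. Put
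$$c=X^2.$$
In $M$, the formula $E$ fails at every nonconstant polynomial with odd leading coefficient, and in particular at $c$.

For each formula below, we verify the positive claim in an arbitrary model of $\mathrm{PA}^-$, and the negative claim in $M$.

**(A)** *The formula*
$$\alpha_k(x):\quad \forall y\,\bigl(x=ky\to E(y)\bigr)$$
*has $\mathsf S_k$. It lacks $\mathsf S_l$ if $k\nmid l$, and it lacks $\mathsf K_l$ if $l<k$.*

If $i=ky$ with $i<k$, then $y=0$, so $\alpha_k(i)$ holds. Suppose $\alpha_k(x)$ and $x+k=ky$. Then $y\ge1$ and $x=k(y-1)$. Hence $E(y-1)$, and so $E(y)$. This proves $\mathsf S_k$.

In $M$, the formula $\alpha_k$ fails at $kc$. By (F2), it holds vacuously at $kc-j$ for every integer $j$ with $k\nmid j$. Take $j=l$ for the first negative claim and $j=1,\dots,l$ for the second.

**(B)** *For $q=2l+1$, the formula*
$$\beta_q(x):\quad E(x)\ \vee\ \exists y\,(x=qy)$$
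*has $\mathsf K_2$ and lacks $\mathsf S_l$.*

It holds at $0$ and $1$. Suppose it holds at $x$ and $x+1$. By (F2), these are not both multiples of $q$, so one of them satisfies $E$. Hence $E(x+2)$, which proves $\mathsf K_2$.

In $M$, the formula $\beta_q$ holds at $qc$. It fails at $qc+l$, which has odd leading coefficient and is not a multiple of $q$, by (F2).

**(C)** *The formula*
$$\gamma(x):\quad \forall y\,\bigl((x=2y\vee x=2y+1)\to E(y)\bigr)$$
*is inductive and lacks $\mathsf P$.*

Clearly $\gamma(0)$ holds. Suppose $\gamma(x)$. If $x+1=2y+1$, then $x=2y$, so $E(y)$. If $x+1=2y$, then $y\ge1$ and $x=2(y-1)+1$, so $E(y-1)$ and again $E(y)$. Thus $\gamma(x+1)$.

In $M$, the formula $\gamma$ holds vacuously at $c$ and fails at $2c$.

**(D)** *The formula*
$$\delta(x):\quad \bigl(\exists y\ y^2=x^3\bigr)\to E(x)$$
*has $\mathsf P$ and lacks $\mathsf O$.*

It has $\mathsf P$ because $E(0)$, $E(2x)$ and $E(2x+1)$ always hold.

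In $M$, the formula $\delta$ fails at $c$, since $c^3=(X^3)^2$. As there are no linear terms, the elements of $M$ below $c$ are the standard numbers and the polynomials $X^2-n$ with $n\ge1$. Standard numbers satisfy $E$. The polynomial $(X^2-n)^3$ has negative constant term, so it is not a square. Hence $c$ is the least counterexample to $\delta$.

### 2.3 Conclusion

We combine (A)–(D) with the implications of Section 2.1.

- The formula $\alpha_k$ has $\mathsf S_k$, hence also $\mathsf K_k$ and $\mathsf O$. This gives the non-implications in parts 1 and 2. Taking $k=l+1$ gives those in part 4.
- The formula $\beta_{2l+1}$ has $\mathsf K_k$ for every $k\ge2$. This gives part 3.
- The formula $\gamma$ has every $\mathsf S_k$, every $\mathsf K_k$, and $\mathsf O$. This gives part 5.
- The formula $\delta$ lacks $\mathsf O$, so it lacks every $\mathsf S_l$ and $\mathsf K_l$. This gives part 6.

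Over $\mathrm{PA}^-$, the displayed quantifier in $\delta$ can be bounded by $y\le x^2$, and every other quantifier by $x$. So all four witnesses may be taken bounded. ∎

The model asked for in [1, Proposition 7.4] is now explicit. In $M$, the element $X^2$ is neither even nor odd, and it is definable without parameters as the least counterexample to $\delta$.

## 3. Complements

Nothing in this section is needed for Theorem 1.

### 3.1 Other base theories

**Theorem 2.** *Let $T\supseteq\mathrm{PA}^-$ be a theory in the same language, and define the properties using provability in $T$. Then parts 1–4 of Theorem 1 hold if and only if $T$ does not prove all of $\mathrm{PA}$.*

Here the witnesses are not claimed to be bounded.

*Proof.* Section 2.1 applies to any such $T$. If $T$ proves $\mathrm{PA}$, it follows that each of $\mathsf S_k,\mathsf K_k,\mathsf O$ is equivalent to $T\vdash\forall x\,\varphi(x)$. So these properties coincide.

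Otherwise, induction for some formula $\theta(x,\bar z)$ fails in some model $M'$ of $T$. Using a standard device for removing parameters (compare [1, Section 2.4]), let $I(x)$ be
$$\forall\bar z\,\Bigl(\bigl[\theta(0,\bar z)\wedge\forall y\,(\theta(y,\bar z)\to\theta(y+1,\bar z))\bigr]\to\forall y\le x\ \theta(y,\bar z)\Bigr).$$
Then $I$ is inductive. The failure of induction gives $c\in M'$ such that $I$ fails at every element $\ge c$. This $c$ is nonstandard, because $I$ holds at all standard numbers.

Besides (F2), the arguments (A) and (B) used only that $E$ is inductive, that $c$ is nonstandard, and that $E$ fails at $c$ and at $qc+l$. They therefore apply with $I$ and $M'$ in place of $E$ and $M$. ∎

### 3.2 A single witness for part 4

The formula $\forall y\,(x=y^2\to E(y))$ has $\mathsf O$ but lacks every $\mathsf K_l$.

Indeed, if $E(y)$ fails, then $y\geq1$ and $E(y-1)$ fails. So below any counterexample $y^2$ lies the counterexample $(y-1)^2$. In $M$, the formula fails at $c^2$. It holds vacuously at $c^2-j$ for all standard $j\ge1$, because $(c-1)^2<c^2-j<c^2$.

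### 3.3 Polynomial induction in other bases

For $b\ge2$, let $\mathsf P_b$ be the property given by the sentence
$$\varphi(0)\wedge\forall x\,\Bigl(\varphi(x)\to\bigwedge_{r<b}\varphi(bx+r)\Bigr).$$
The comparison of bases in the next proposition is stated without proof in [1, Remark 7.5].

**Proposition 3.** *Let $b,d\ge2$. Parts 5 and 6 of Theorem 1 hold with $\mathsf P_b$ in place of $\mathsf P$. Moreover, $\mathsf P_b\Rightarrow\mathsf P_d$ if and only if $d$ is a power of $b$.*

*Proof.* Let $E_b(x)$ be $\exists y\bigvee_{r<b}x=by+r$. In (C), replace the antecedent by $\bigvee_{r<b}x=by+r$. The resulting formula is inductive as before, holds at $c$, and fails at $bc$. In (D), replace $E$ by $E_b$, and the argument is unchanged. This proves the first assertion.

If $d=b^e$, apply the step of $\mathsf P_b$ along the $e$ base-$b$ digits of any $r<d$. This leads from $\varphi(x)$ to $\varphi(dx+r)$.

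Otherwise write $d=b^eu$ with $e\ge0$, $u>1$ and $b\nmid u$, and put
$$\varepsilon(x):\quad\bigwedge_{i\le e}\forall y\,\bigl(x=b^iuy\to E_b(uy)\bigr).$$
Clearly $\varepsilon(0)$ holds. Suppose $\varepsilon(x)$ and $bx+r=b^iuy$, with $r<b$ and $i\le e$. If $i=0$, this equation witnesses $E_b(uy)$. If $i>0$, then $r=0$ by (F2), so $x=b^{i-1}uy$, and $\varepsilon(x)$ gives $E_b(uy)$. Hence $\varepsilon$ has $\mathsf P_b$.

In $M$, the formula $\varepsilon$ holds vacuously at $c$, which is not a multiple of $u$. It fails at $dc=b^euc$, because the leading coefficient of $uc$ is not divisible by $b$. So $\varepsilon$ lacks $\mathsf P_d$. ∎
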